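\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\tvr}{\tilde\varrho}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\tvu}{\tilde{\mathbf{u}}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
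\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\io}{\int_\Omega}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{The vanishing dissipation limit to the complete Euler system without artificial cooling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study weak solutions of the Navier--Stokes--Fourier system as the viscosity, the heat conductivity and the radiation constant tend to zero. No cooling or friction is needed, and the Prandtl number may stay fixed. The solutions generate a dissipative measure--valued solution of the complete Euler system, up to a heat flux confined to the vacuum set of the limit. This flux vanishes for planar flows. If the Euler system has a smooth solution, we obtain convergence to it with a rate. Finally, we show that the limit fails if the parameters are allowed to vanish at arbitrary rates: for suitable well--prepared data, all weak solutions converge to a gas that stays at rest under a non--constant pressure.
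\end{abstract}

\section{Introduction}

The density $\vr$, the temperature $\vt$ and the velocity $\vu$ of an inviscid gas obey the \emph{complete Euler system}
\begin{equation}\label{euler}
\begin{gathered}
\partial_t\vr+\Div(\vr\vu)=0,\qquad
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p=0,\\
\partial_tE+\Div\big((E+p)\vu\big)=0,\qquad E=\tfrac12\vr|\vu|^2+\vr e,
\end{gathered}
\end{equation}
together with the entropy inequality $\partial_t(\vr s)+\Div(\vr s\vu)\ge0$. We work on the torus $\Omega=\mathbb R^3/\mathbb Z^3$ and on a fixed time interval $(0,T)$. Our aim is to recover \eqref{euler} from the \emph{Navier--Stokes--Fourier system}
\begin{equation}\label{nsf}
\begin{aligned}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla\big(p+\tfrac a3\vt^4\big)&=\nu\Div\bS,\\
\partial_t(\vr e+a\vt^4)+\Div\big((\vr e+a\vt^4)\vu\big)-\omega\Div(\kappa\nabla\vt)
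&=\nu\bS:\nabla\vu-\big(p+\tfrac a3\vt^4\big)\Div\vu\\
&\qquad-\lambda(\vt-\overline\vt)^3 .
\end{aligned}
\end{equation}
Here $\nu>0$ and $\omega>0$ scale the viscosity and the heat conductivity, and $a>0$ is the radiation constant required by the existence theory \cite{FN}. The last term, with $\lambda\ge0$ and a constant $\overline\vt>0$, is an artificial cooling. The physical system has $\lambda=0$.

B\v rezina and Feireisl \cite{BF} proved that weak solutions of \eqref{nsf} generate a dissipative measure--valued (DMV) solution of \eqref{euler} if
\begin{equation}\label{old}
\nu=\omega=\ep\to0,\qquad a=\ep^\alpha,\ \alpha>2,\qquad\lambda=\ep^\beta,\ 0<\beta<1 .
\end{equation}
Convergence to a smooth Euler flow was obtained by Feireisl \cite{F} with an added friction term. Wang and Zhu \cite{WZ} treated no--slip boundaries under conditions of Kato's type. Feireisl, Klingenberg and Markfelder \cite{FKM} need neither cooling nor friction, and they allow bounded domains and more general constitutive laws. For the laws of \cite{BF}, they assume $a\approx\nu^2$ and $\omega/\nu^{3/2}\to0$, so the Prandtl number $\nu/\omega$ tends to infinity. Faile, Lacroix-Violet and Vasseur \cite{FLV} recently proved stability of entropy waves in the iterated limit $\omega\to0$, $a\to0$, $\nu\to0$. For data bounded in high Sobolev norms one can work with strong solutions instead, see Wang \cite{W}. We use only the energy and the entropy of the data.

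We prove three results under the constitutive hypotheses of \cite{BF}.

\begin{itemize}
\item \emph{The cooling can be removed} (Theorem \ref{T1}). Let $\lambda=0$, $\nu^3/\omega^2\to0$ and $a^5/(\nu\omega)^4\to0$. Then the limit is a DMV solution, except that the entropy inequality may contain a heat flux carried by the vacuum set. This flux is zero if the limit has no vacuum, and it is zero for all planar flows. For $\nu=\omega=\ep$ the hypotheses reduce to $\alpha>8/5$. If the cooling in \eqref{old} is kept, there is no extra flux, and $\alpha>2$ improves to $\alpha>(9+7\beta)/10$.

\item \emph{Smooth Euler flows are attained at fixed Prandtl number} (Theorem \ref{T2}). If $\lambda=0$, $\nu^3\lesssim\omega^2$ and $a^5\lesssim(\nu\omega)^4$, the relative energy is bounded by a multiple of its initial value plus $\nu+\omega+a$, provided this sum is small.

\item \emph{Some relation between the parameters is necessary} (Theorem \ref{T3}). One would like to have these conclusions whenever $\nu,\omega,a\to0$. This is false. For any $\nu\to0$ there are $\omega,a\to0$ and smooth, bounded, well--prepared data such that no sequence of weak solutions generates a DMV solution.
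\end{itemize}

The positive results rest on one observation: the Fourier term controls the temperature wherever there is gas, so cooling is needed at most in vacuum. The counterexample goes back to the fact, used by Xin \cite{X} and by Xin and Yan \cite{XY} to prove blow--up of smooth solutions, that vacuum cannot deform in the absence of heat conduction. We establish this for limits of weak solutions, and we use a thin grid of vacuum as a rigid cage for the gas.

Two questions remain open. We cannot exclude the vacuum heat flux for genuinely three--dimensional limits with vacuum when $\lambda=0$. We also do not determine the exact borderline between convergence and failure.

Section \ref{S2} collects the hypotheses and the notions of solution. The three theorems are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}.

\section{Preliminary results}\label{S2}

We write $f\lesssim g$ for $f\le cg$, and $f\approx g$ if also $g\lesssim f$. The norm of $L^r(\Omega)$ is $\|\cdot\|_r$. A relation $\partial_tf+\Div\mathbf g\ge h$ with initial value $f_0$ means
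\[
-\io f_0\varphi(0)\dd x\ge\int_0^T\!\!\io\big(f\partial_t\varphi+\mathbf g\cdot\nabla\varphi+h\varphi\big)\dd x\dd t
\]
for all smooth $\varphi\ge0$ with $\varphi(T)=0$. Equivalently, the version integrated over $(0,\tau)$ holds for a.a.\ $\tau$. Equations are understood in the same way.

\subsection{Constitutive equations}\label{const}

Throughout the paper we keep the hypotheses of \cite[Section 3.3]{BF}. With $q=\vr/\vt^{3/2}$,
\begin{equation}\label{eos}
p=\tfrac23\vr e=\vt^{5/2}P(q),\qquad s=s(q),\qquad
s'(q)=-\frac32\,\frac{\frac53P(q)-qP'(q)}{q^2},\qquad s(\infty)=0 .
\end{equation}
The function $P\in C^1[0,\infty)\cap C^5(0,\infty)$ satisfies
\[
P(0)=0,\quad P'>0\text{ on }[0,\infty),\quad 0<\tfrac53P(q)-qP'(q)\lesssim q\text{ for }q>0,\quad
\lim_{q\to\infty}\frac{P(q)}{q^{5/3}}=\overline p>0 .
\]
The viscous stress is $\bS=2\mu(\vt)\bD\vu+\eta(\vt)\Div\vu\,\mathbb I$, where $\bD\vu=\frac12(\nabla\vu+\nabla^t\vu)-\frac13\Div\vu\,\mathbb I$. The coefficients belong to $C^1[0,\infty)$, and
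\[
\mu\approx1+\vt,\qquad|\mu'|\lesssim1,\qquad0\le\eta\lesssim1+\vt,\qquad\kappa\approx1+\vt^3 .
\]
These hypotheses give $P\approx q+q^{5/3}$ and $0<s\lesssim1+\log^+(1/q)$. Hence
\begin{equation}\label{growth}
\vr e\approx\vr\vt+\vr^{5/3},\qquad\vr(1+s)^4\lesssim(\vr e)^{3/5}.
\end{equation}

\subsection{Relative energy}

Put $S=\vr s$. The map $(\vr,\vt)\mapsto(\vr,S)$ is a diffeomorphism of $(0,\infty)^2$, so we may write $\vr e=I(\vr,S)$. Gibbs' relation gives
\[
\partial_SI=\vt,\qquad\partial_\vr I=g:=e+p/\vr-\vt s .
\]
The Hessian of $I$ is positive definite, because $\partial_\vr p>0$ and $\partial_\vt e>0$. We extend $I$ to a convex lower semicontinuous function on $[0,\infty)^2$. Then $I(0,0)=0$, and $I(0,S)=\infty$ for $S>0$.

A tilde marks quantities evaluated at a reference state $(\tvr,\tvt,\tvu)$. Following \cite{FN2}, set
\[
\cH=I(\vr,S)-\tvt S-\tilde g\vr+\tilde p\ge0,\qquad
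\cE(t)=\io\Big[\tfrac12\vr|\vu-\tvu|^2+\cH+a\vt^4\Big]\dd x .
\]
Let $(\tvr,\tvt)$ range over a compact subset of $(0,\infty)^2$, and let $\mathcal O\subset(0,\infty)^2$ be a compact neighbourhood of that set. Strict convexity and \eqref{growth} yield
\begin{equation}\label{coer}
\cH\approx|\vr-\tvr|^2+|S-\tilde S|^2\ \text{ if }(\vr,\vt)\in\mathcal O,\qquad
\cH\approx1+I\ \text{ otherwise}.
\end{equation}
In particular,
\begin{equation}\label{coer2}
\vr(s-\tilde s)^2\lesssim\cH,\qquad\vr+S\le\frac{(\vr+S)^2}{\vr}\lesssim1+\cH\qquad\text{if }\vr>0 .
\end{equation}

\subsection{Weak solutions}

Write
\[
E_a=E+a\vt^4,\qquad S_a=S+\tfrac43a\vt^3,\qquad
\sigma=\frac\nu\vt\,\bS:\nabla\vu+\omega\kappa\frac{|\nabla\vt|^2}{\vt^2},\qquad
\Sigma(t)=\io\sigma\dd x .
\]

\begin{Definition}
A \emph{weak solution} of \eqref{nsf} is a triple with $\vr\ge0$ and $\vt>0$ a.e., $\vr\in C_{\rm weak}([0,T];L^{5/3})$, $E_a\in L^\infty(0,T;L^1)$ and $\vu,\vt^{3/2},\log\vt\in L^2(0,T;H^1)$. It satisfies the first two equations in \eqref{nsf}, together with
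\begin{gather}
\Big[\io E_a\dd x\Big]_{t=0}^{t=\tau}+\lambda\int_0^\tau\!\!\io(\vt-\overline\vt)^3\dd x\dd t=0\quad\text{for a.a.\ }\tau,\label{en}\\
\partial_tS_a+\Div\Big(S_a\vu-\omega\frac\kappa\vt\nabla\vt\Big)\ge\sigma+\lambda\frac{(\overline\vt-\vt)^3}{\vt}.\label{ent}
\end{gather}
\end{Definition}

Existence is provided by the theory in \cite[Chapter 3]{FN}. Our results concern every weak solution.

Korn's inequality $\|\nabla\vu\|_2^2\le2\|\bD\vu\|_2^2$ on the torus gives
\[
\Sigma\gtrsim\nu\|\nabla\vu\|_2^2+\omega\|\nabla\vt^{3/2}\|_2^2+\omega\|\nabla\log\vt\|_2^2 .
\]
We also have the pointwise bounds
\begin{equation}\label{flux}
|\nu\bS|^2\lesssim\nu(1+\vt^2)\sigma,\qquad
\Big|\omega\frac\kappa\vt\nabla\vt\Big|^2\lesssim\omega(1+\vt^3)\sigma .
\end{equation}
Suppose that $\io\vr\ge M_0>0$ and $\io E\le E_0$. By \eqref{growth}, the measure of $\{\vr\ge M_0/2\}$ is bounded below. By Chebyshev's inequality, $\vt+|\vu|\lesssim1$ on half of this set. The Poincar\'e--Sobolev inequality therefore gives
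\begin{equation}\label{sob}
\nu\|\vu\|_6^2\lesssim\nu+\Sigma,\qquad\omega\|\vt^3\|_3\lesssim\omega+\Sigma,
\end{equation}
with constants independent of $\nu,\omega,a,\lambda$.

\subsection{Measure--valued solutions}

We regard $p$, $\vr s$ and $s\vm$ as functions of the conservative variables $(\vr,\vm,E)$, $\vm=\vr\vu$. These functions and $\vm\otimes\vm/\vr$ are set to zero at the origin.

\begin{Definition}\label{DMV}
Let $Y=\{Y_{t,x}\}$ be a weakly measurable family of probability measures on $[0,\infty)\times\mathbb R^3\times[0,\infty)$, and let $0\le\cD\in L^\infty(0,T)$. We call $(Y,\cD)$ a \emph{DMV solution with vacuum heat flux $\vj$} and initial state $Y_0$ if
\begin{gather}
\partial_t\langle Y;\vr\rangle+\Div\langle Y;\vm\rangle=0,\label{mv1}\\
\partial_t\langle Y;\vm\rangle+\Div\Big[\Big\langle Y;\frac{\vm\otimes\vm}{\vr}+p\mathbb I\Big\rangle+\mu_C\Big]=0,\qquad
|\mu_C|\big([0,\tau]\times\Omega\big)\lesssim\int_0^\tau\cD\dd t,\label{mv2}\\
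\io\langle Y_{\tau,x};E\rangle\dd x+\cD(\tau)=\io\langle Y_{0,x};E\rangle\dd x,\label{mv3}\\
\partial_t\langle Y;\vr s\rangle+\Div\big[\langle Y;s\vm\rangle+\vj\big]\ge0 .\label{mv4}
\end{gather}
The initial values are given by $Y_0$, and the relations involving $\tau$ hold for a.a.\ $\tau$. Here $\mu_C$ is a matrix--valued measure, and $\vj$ is a finite vector measure on $[0,T)\times\Omega$ concentrated on the \emph{vacuum set} $\{\langle Y;\vr\rangle=0\}$.
\end{Definition}

To define the vacuum set, we use a Borel function that represents the weakly continuous density $\langle Y;\vr\rangle$ at every time. For $\vj=0$, Definition \ref{DMV} is the definition of a \emph{DMV solution} in \cite{BF}.

\section{Measure--valued solutions in the vanishing dissipation limit}\label{S3}

Let $(\vr_n,\vt_n,\vu_n)$ be weak solutions of \eqref{nsf}. We omit the index $n$ on the parameters, put $L=\omega+\lambda$, and assume
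\begin{equation}\label{hyp}
\nu,\ \omega,\ a,\ \lambda\to0,\qquad\frac{\nu^3}{L^2}\to0,\qquad\frac{a^{10}}{\nu^8\,\omega\,L^7}\to0 .
\end{equation}
The choice $\lambda=0$ is allowed. As in \cite{BF}, the initial data satisfy
\begin{equation}\label{data}
(\vr_n,\vr_n\vu_n,E_{a,n},S_{a,n})\big|_{t=0}\to\langle Y_0;(\vr,\vm,E,\vr s)\rangle\in L^1(\Omega)
\end{equation}
in the sense of distributions. We assume that the limit mass is positive.

\subsection{Uniform bounds}

Since $(\vt-\overline\vt)^3\ge\frac14\vt^3-\overline\vt^3$, the energy balance \eqref{en} gives
\begin{equation}\label{b1}
\io E_{a,n}(\tau)\dd x+\frac\lambda4\int_0^\tau\|\vt_n^3\|_1\dd t\le\io\langle Y_0;E\rangle\dd x+o(1).
\end{equation}
By \eqref{growth}, $\vr_n$ and $S_n$ are bounded in $L^\infty(0,T;L^{5/3})$, while $\vr_n\vu_n$ and $S_n\vu_n$ are bounded in $L^\infty(0,T;L^{5/4})$. Moreover, $\|\vt_n^3\|_{4/3}\lesssim a^{-3/4}$, so the radiation entropy $\frac43a\vt_n^3$ tends to zero.

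The last term in \eqref{ent} is at least $-\lambda\vt_n^2$, which is $O(\lambda^{1/3})$ in $L^1$. Integrating \eqref{ent} and using \eqref{sob}, we obtain
\begin{equation}\label{b2}
\int_0^T\Big[\Sigma_n+\nu\|\vu_n\|_6^2+\omega\|\vt_n^3\|_3+L\|\vt_n^3\|_1\Big]\dd t\lesssim1 .
\end{equation}
By \eqref{flux}, \eqref{b2} and \eqref{hyp}, the viscous stress disappears:
\begin{equation}\label{visc}
\|\nu\bS_n\|_{L^1((0,T)\times\Omega)}\lesssim\nu^{1/2}\big(1+L^{-1/3}\big)\to0 .
\end{equation}
H\"older's inequality gives $\|f\|_{6/5}^2\le\|f\|_{4/3}\|f\|_1^{7/8}\|f\|_3^{1/8}$. With $f=\vt_n^3$, it shows that the radiation entropy flux disappears too:
\begin{equation}\label{rad}
a\int_0^T\!\!\io\vt_n^3|\vu_n|\dd x\dd t
\le a\int_0^T\|\vu_n\|_6\|\vt_n^3\|_{6/5}\dd t
\lesssim\frac{a^{5/8}}{\nu^{1/2}L^{7/16}\omega^{1/16}}\to0 .
\end{equation}

\subsection{Mass, momentum and energy}\label{young}

Put $\vxi_n=\sqrt{\vr_n}\,\vu_n$ and $I_n=\vr_ne_n$. A subsequence of $(\vr_n,\vxi_n,I_n)$ generates a Young measure $V$. Let $Y$ be the image of $V$ under the map
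\[
(\vr,\vxi,I)\mapsto\Big(\vr,\ \sqrt\vr\,\vxi,\ 1_{\{\vr>0\}}\big(\tfrac12|\vxi|^2+I\big)\Big),
\]
and define $\cD$ by \eqref{mv3}.

\begin{Remark}\label{conv}
Thus $Y$ is the Young measure of $(\vr_n,\vm_n,E_n)$, except that the states $(0,0,E)$ are moved to the origin and their energy is counted in $\cD$. Such a convention is needed because $\vm\otimes\vm/\vr$ has no continuous extension to these states. It gives the measure that one obtains from the variables $(\vr,\vm,S)$ used in \cite{BFH}.
\end{Remark}

The quantities $\vr s$ and $\sqrt\vr\,s$ are continuous functions of $(\vr,I)$ on the closed set $\{I\ge\frac32\overline p\vr^{5/3}\}$. They vanish for $\vr=0$, by \eqref{growth}. Hence $\vr_n$, $\vm_n$, $S_n$ and $S_n\vu_n$ converge weakly to the corresponding moments of $Y$. For the rest of this section we denote these limits by $\vr$, $\vm$, $S$ and $\vF$. The equation of continuity gives \eqref{mv1}, and $\vr_n\to\vr$ in $C_{\rm weak}([0,T];L^{5/3})$.

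The momentum flux
\[
\mathbb A_n=\vxi_n\otimes\vxi_n+\big(\tfrac23I_n+\tfrac a3\vt_n^4\big)\mathbb I
\]
is positive semidefinite, and its trace is at most $2E_{a,n}$. Let $\mathbb A$ be its weak--$*$ limit in the space of measures, and set
\[
\mu_C=\mathbb A-\Big\langle Y;\frac{\vm\otimes\vm}{\vr}+p\mathbb I\Big\rangle .
\]
By Fatou's lemma for Young measures, $\mu_C$ is positive semidefinite. The subtracted matrix has trace $2\langle Y;E\rangle$. Hence \eqref{b1} gives $\io\operatorname{tr}\mu_C(t)\le2\cD(t)$ for a.a.\ $t$. This proves $\cD\ge0$ and, together with \eqref{visc}, also \eqref{mv2}.

\subsection{The entropy heat flux}

Without cooling, \eqref{b2} only shows that $\omega\vt_n^3$ is bounded in $L^1$. We now locate its limit. Define
\[
K(\vt)=1+\int_1^{\max\{1,\vt\}}\frac{\kappa(z)}z\dd z\approx1+\vt^3,\qquad
h_n(t)=1+\Sigma_n(t),\qquad
w_n=\Big(\frac{\omega K(\vt_n)}{h_n}\Big)^{1/2}.
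\]
The part of the flux on $\{\vt_n<1\}$ is $O(\sqrt\omega)$ in $L^2((0,T)\times\Omega)$. Therefore
\[
\omega\frac{\kappa(\vt_n)}{\vt_n}\nabla\vt_n=h_n\nabla w_n^2+O(\sqrt\omega).
\]
From \eqref{sob} and the bound on $\vr_n\vt_n$ we get, for a.a.\ $t$,
\begin{equation}\label{wn}
h_n|\nabla w_n|^2\lesssim\sigma_n,\qquad\|w_n(t)\|_{H^1}\le C,\qquad
\io\vr_nw_n^{2/3}\dd x\lesssim\omega^{1/3}.
\end{equation}

The set $\mathcal B=\{w\ge0:\|w\|_{H^1}\le C\}$ is compact in the metric of $L^5(\Omega)$. Let $\Pi_n$ be the image of the measure $h_n(t)\dd t$ under $t\mapsto(t,w_n(t))$. By \eqref{b2}, a subsequence converges weakly--$*$ to a finite measure $\Pi$ on $[0,T]\times\mathcal B$. This construction allows both oscillation and concentration in time.

The map $w\mapsto w^{2/3}$ is continuous from $\mathcal B$ to $L^{5/2}$. Consequently, the functions $(t,w)\mapsto\io\vr_n(t)w^{2/3}\dd x$ converge uniformly to the continuous function $\io\vr(t)w^{2/3}\dd x$. The last bound in \eqref{wn} now implies
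\begin{equation}\label{supp}
\vr(t,\cdot)\,w=0\ \text{ a.e.\ in }\Omega,\qquad\text{for $\Pi$--a.a.\ }(t,w).
\end{equation}

Let $\varphi\ge0$ be smooth with $\varphi(T)=0$. On $[0,T]\times\mathcal B$, the functional $\io w^2\Delta\varphi(t)$ is continuous, and $\io\varphi(t)|\nabla w|^2$ is lower semicontinuous. Passing to the limit in \eqref{ent} with the help of \eqref{rad}, we find, for some $c>0$,
\begin{equation}\label{lim}
\begin{aligned}
-\io\langle Y_0;\vr s\rangle\varphi(0)\dd x\ge{}&\int_0^T\!\!\io\big(S\partial_t\varphi+\vF\cdot\nabla\varphi\big)\dd x\dd t\\
&+\int\!\!\io\big(c\varphi|\nabla w|^2-2w\nabla w\cdot\nabla\varphi\big)\dd x\dd\Pi .
\end{aligned}
\end{equation}
This gives \eqref{mv4}, with $\vj$ defined by
\[
\int\boldsymbol\phi\cdot\mathrm d\vj=-2\int_{\{t<T\}}\io\boldsymbol\phi(t,x)\cdot w\nabla w\dd x\dd\Pi .
\]
By \eqref{supp}, $\vj$ is concentrated on the vacuum set, and $\vj=0$ if $\vr(t,\cdot)>0$ a.e.\ for every $t<T$. Also $\vj=0$ if $\omega/\lambda\to0$, because \eqref{b2} then yields
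\[
\int\|w\|_2^2\dd\Pi=\lim\omega\int_0^T\!\!\io K(\vt_n)\dd x\dd t=0 .
\]

\subsection{Planar flows}

Suppose now that $\vr$ does not depend on $x_3$. We show that $\vj=0$ even if there is vacuum. The idea is to test \eqref{lim} with a function that vanishes on almost all of the mass and equals one on most of $\{w>0\}$. In this subsection, discs and distances refer to the variable $x'=(x_1,x_2)$.

\subsubsection{The test function}

Let $1/\ell$ be a large integer, and let $y_i$ be the points of the grid $\ell\mathbb Z^2/\mathbb Z^2$. Choose smooth functions $0\le\chi_i\le1$ supported in $B(y_i,2\ell)$, equal to one on $B(y_i,\ell)$, with $|\nabla\chi_i|\lesssim1/\ell$. Put
\[
M_i(t)=\io\vr(t)\chi_i^2\dd x,\qquad\theta_i(t)=\min\big\{1,(\ell^{-12}M_i(t)-1)^+\big\}.
\]
Equation \eqref{mv1} and the bound on the kinetic energy give $|M_i'|\lesssim\ell^{-1}M_i^{1/2}$. Hence $|\theta_i'|\lesssim\ell^{-7}$.

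Let $\zeta(r)=1$ for $r\le\ell$, let $\zeta(r)=2\log r/\log\ell-1$ for $\ell\le r\le\sqrt\ell$, and let $\zeta(r)=0$ for $r\ge\sqrt\ell$. Define
\[
\varphi_\ell(t,x)=\min_i\big[1-\theta_i(t)\zeta(|x'-y_i|)\big],\qquad
d(t,x)=\operatorname{dist}\big(x',\{y_i:\theta_i(t)>0\}\big).
\]
The function $\varphi_\ell$ is Lipschitz, $0\le\varphi_\ell\le1$, and $\varphi_\ell=1$ where $d\ge\sqrt\ell$. Moreover,
\begin{equation}\label{phi}
|\partial_t\varphi_\ell|\lesssim\ell^{-7},\qquad
|\nabla\varphi_\ell|\le\frac{2}{|\log\ell|\max\{d,\ell\}},\qquad
\int_{\{\varphi_\ell(t)>0\}}\vr(t)\dd x\le2\ell^{10}.
\end{equation}
The last bound holds because $\varphi_\ell=0$ on $B(y_i,\ell)$ whenever $M_i\ge2\ell^{12}$.

By H\"older's inequality and \eqref{growth}, for a.a.\ $t$ and every Borel set $A\subset\Omega$,
\[
\int_AS\dd x\lesssim\Big(\int_A\vr\dd x\Big)^{3/4},\qquad
\int_A|\vF|\dd x\lesssim\Big(\int_A\vr\dd x\Big)^{1/4}.
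\]
The derivatives of $\varphi_\ell$ vanish a.e.\ on $\{\varphi_\ell=0\}$. Therefore
\begin{equation}\label{err}
\int_0^T\!\!\io\Big[S\big(\varphi_\ell+|\partial_t\varphi_\ell|\big)+|\vF||\nabla\varphi_\ell|\Big]\dd x\dd t
\lesssim\ell^{-7}\ell^{15/2}+\ell^{-1}\ell^{5/2}\to0 .
\end{equation}

\subsubsection{An inequality of Hardy's type}

Fix $(t,w)$ with $\vr(t)w=0$. Suppose that $\theta_i(t)>0$. Since $\vr(t)$ is bounded in $L^{5/3}$, it is positive on a subset of $B(y_i,2\ell)$ of area $\gtrsim\ell^{30}$. For a.a.\ $x_3$, the function $w(\cdot,x_3)$ vanishes on this subset.

On a disc $B$ of radius at most one, Trudinger's estimate reads
\[
\|f-f_B\|_{L^k(B)}\lesssim\sqrt k\,\|\nabla f\|_{L^2(B)},\qquad k\ge2,
\]
where $f_B$ is the mean value, see \cite[Lemmas 7.12 and 7.16]{GT}. We apply it to $f=w(\cdot,x_3)$ on $B=B(y_i,2R)$, where $\ell\le R\le4\sqrt\ell$, with $k=|\log\ell|$. Restricting the left--hand side to the zero set of $f$ gives $|f_B|^2\lesssim|\log\ell|\int_B|\nabla f|^2$. Hence
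\[
\int_Bf^2\lesssim R^2|\log\ell|\int_B|\nabla f|^2 .
\]
Choose a maximal $R$--separated family among the points $y_i$ with $\theta_i(t)>0$. The corresponding discs $B(y_i,2R)$ cover $\{d\le R\}$ and have bounded overlap. Summing over them and integrating in $x_3$, we get
\begin{equation}\label{poin}
\int_{\{d\le R\}}w^2\dd x\lesssim R^2|\log\ell|\int_{\{d\le2R\}}|\nabla w|^2\dd x .
\end{equation}

Let $A_\ell=\{d\le4\sqrt\ell\}$. We use \eqref{phi} and sum \eqref{poin} over the $O(|\log\ell|)$ radii $R=2^j\ell\le2\sqrt\ell$, $j\ge0$. The result is
\[
\io w^2|\nabla\varphi_\ell|^2\dd x\lesssim\int_{A_\ell}|\nabla w|^2\dd x .
\]
With $R=4\sqrt\ell$, \eqref{poin} gives $\int_{A_\ell}w^2\to0$. Thus $|A_\ell\cap\{w>\delta\}|\to0$ for each $\delta>0$. Since $\nabla w=0$ a.e.\ on $\{w=0\}$, it follows that $\int_{A_\ell}|\nabla w|^2\to0$. We conclude that
\begin{equation}\label{hardy}
\|w\nabla\varphi_\ell(t)\|_2\to0,\qquad\io\varphi_\ell(t)|\nabla w|^2\dd x\to\|\nabla w\|_2^2 ,
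\end{equation}
and both quantities are bounded uniformly in $(t,w)$ and $\ell$.

\subsubsection{Conclusion}

The function $\varphi=(T-t)\varphi_\ell$ is admissible in \eqref{lim}. Indeed, mollifications of $\varphi_\ell$ converge uniformly and have bounded gradients, so their spatial gradients converge weakly--$*$ at every time. The left--hand side of \eqref{lim} is non--positive. By \eqref{err}, \eqref{hardy} and dominated convergence,
\[
\int(T-t)\|\nabla w\|_2^2\dd\Pi=0 .
\]
Hence $\vj=0$. This completes the proof of our first theorem.

\begin{Theorem}\label{T1}
Under the hypotheses of Section \ref{const}, let $(\vr_n,\vt_n,\vu_n)$ be weak solutions of \eqref{nsf} satisfying \eqref{hyp} and \eqref{data}, with $\lambda\ge0$ and positive limit mass. Then a subsequence generates, in the sense of Section \ref{young}, a DMV solution $(Y,\cD)$ of the Euler system with a vacuum heat flux $\vj$.

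The flux $\vj$ vanishes, so that $(Y,\cD)$ is a DMV solution in the sense of \cite{BF}, in each of the following cases:
\begin{itemize}
\item[(a)] $\omega/\lambda\to0$;
\item[(b)] the limit density is positive a.e.\ in $\Omega$ at every time $t\in[0,T)$;
\item[(c)] the limit density does not depend on $x_3$.
\end{itemize}
\end{Theorem}

Case (a) contains the regime \eqref{old}, with $\alpha>(9+7\beta)/10$ in place of $\alpha>2$. Case (c) applies to all solutions that depend on one or two space variables. For them the conclusion of \cite{BF} holds with $\lambda=0$, $\nu=\omega=\ep$ and $\alpha>8/5$.

\section{Convergence to smooth solutions}\label{S4}

From now on, $\lambda=0$. Let $(\tvr,\tvt,\tvu)\in C^1([0,T]\times\Omega)$ solve \eqref{euler}, with $\tvr,\tvt>0$, and let $\cE$ be the energy of a weak solution relative to it. Put
\[
h=\cE(0)+\nu+\omega+a,\qquad\Gamma=1+\frac{\nu^{3/2}}{\omega}+\frac{a^{5/8}}{\sqrt{\nu\omega}} .
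\]
We suppose that $h$ is small. By \eqref{coer}, the mass is then bounded below and the energy is bounded above, so \eqref{sob} applies.

\subsection{Relative energy inequality}

We follow the method of \cite{FN2,F,FKM}. Let $D_t=\partial_t+\tvu\cdot\nabla$ and $\vv=\vu-\tvu$. The quotient $\tvr/\tvt^{3/2}$ is constant along the smooth flow. Hence
\[
D_t\tvt=-\tfrac23\tvt\Div\tvu,\qquad D_t\tilde g=-\tfrac23\tilde g\Div\tvu,\qquad D_t\tilde p=-\tfrac53\tilde p\Div\tvu .
\]
We also have $\tvr D_t\tvu=-\nabla\tilde p$ and $\nabla\tilde g=\nabla\tilde p/\tvr-\tilde s\nabla\tvt$. The functional
\[
\mathcal F=\io\Big[E_a-\vr\vu\cdot\tvu+\vr\big(\tfrac12|\tvu|^2-\tilde g\big)-\tvt S_a+\tilde p\Big]\dd x
=\cE-\tfrac43a\io\tvt\vt^3\dd x
\]
satisfies $\mathcal F\le\cE\le2\mathcal F+Ca$.

Test the momentum equation with $\tvu$, the equation of continuity with $\frac12|\tvu|^2-\tilde g$, and \eqref{ent} with $\tvt$. Combining the results with \eqref{en} and the identities above, we obtain
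\begin{align*}
\big[\mathcal F\big]_0^\tau+\int_0^\tau\!\!\io\tvt\sigma
\le{}&-\int_0^\tau\!\!\io\Big[\vr\,\vv\otimes\vv:\nabla\tvu+\tfrac23\cH\Div\tvu+\vr(s-\tilde s)\vv\cdot\nabla\tvt\Big]\\
&+\int_0^\tau\!\!\io\Big[\nu\bS:\nabla\tvu+\omega\frac\kappa\vt\nabla\vt\cdot\nabla\tvt\Big]\\
&-\int_0^\tau\!\!\io\Big[\tfrac a3\vt^4\Div\tvu+\tfrac43a\vt^3\big(\partial_t\tvt+\vu\cdot\nabla\tvt\big)\Big].
\end{align*}
By \eqref{coer2}, the first integral on the right is $O(\int_0^\tau\cE)$. In the second we use \eqref{flux} and absorb $\sigma$ on the left.

Let $B(t)=\{x:(\vr,\vt)\notin\mathcal O\}$. By \eqref{coer}, $|B|\lesssim\cE$. Outside $B$, the temperature is bounded and $|\vu|\lesssim1+\vr|\vv|^2$. Thus
\begin{equation}\label{re}
\cE(\tau)+\int_0^\tau\Sigma\dd t\lesssim h+\int_0^\tau\Big[\cE+\int_B\big(\omega\vt^3+\nu\vt^2+a\vt^3|\vu|\big)\dd x\Big]\dd t .
\end{equation}

\subsection{Estimates on the residual set}

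Each of the last three terms gains the factor $\cE^{2/3}$ from the smallness of $B$. Write $Z=\nu+\omega+\Sigma$. By H\"older's inequality, \eqref{sob} and $\|\vt^3\|_{4/3}\le(\cE/a)^{3/4}$,
\begin{align*}
\omega\int_B\vt^3&\le\omega|B|^{2/3}\|\vt^3\|_3\lesssim\cE^{2/3}Z,\\
\nu\int_B\vt^2&\le\nu|B|^{7/9}\|\vt^3\|_3^{2/3}
\lesssim\cE^{1/3}\Big(\frac{\nu^{3/2}}\omega\,\cE^{2/3}Z\Big)^{2/3}
\le\cE+\frac{\nu^{3/2}}\omega\,\cE^{2/3}Z,\\
a\int_B\vt^3|\vu|&\le a|B|^{7/24}\|\vt^3\|_{4/3}^{1/2}\|\vt^3\|_3^{1/2}\|\vu\|_6
\lesssim\frac{a^{5/8}}{\sqrt{\nu\omega}}\,\cE^{2/3}Z .
\end{align*}
Inserting these bounds in \eqref{re} gives, for a.a.\ $\tau$,
\[
\cE(\tau)+\int_0^\tau\Sigma\dd t\le y(\tau):=C_1\Big[h+\int_0^\tau\cE\dd t+\Gamma\int_0^\tau\cE^{2/3}Z\dd t\Big].
\]
The function $y$ is continuous and non--decreasing. It therefore satisfies
\[
y(\tau)\le C_1h+C_1\int_0^\tau y\dd t+C_1\Gamma y(\tau)^{2/3}\big(Th+y(\tau)\big).
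\]
As long as $C_1\Gamma y^{2/3}\le\frac12$, Gronwall's lemma gives $y\le Ch$, where $C=(2C_1+T)e^{2C_1T}$. If $C_1\Gamma(Ch)^{2/3}<\frac12$, this bound persists up to time $T$ by continuity. We arrive at the following estimate.

\begin{Theorem}\label{T2}
Let $(\tvr,\tvt,\tvu)$ be a $C^1$ solution of \eqref{euler} on $[0,T]\times\Omega$, with $\tvr,\tvt>0$. There are constants $c_0,C>0$, independent of $\nu,\omega,a$, such that every weak solution of \eqref{nsf} with $\lambda=0$ and $\Gamma h^{2/3}\le c_0$ satisfies
\[
\esssup_{t\in(0,T)}\cE(t)\le C\big(\cE(0)+\nu+\omega+a\big).
\]
\end{Theorem}

By \eqref{coer}, the $L^1$ distance between the conservative variables is then $O(\cE^{1/2})$.

\begin{Corollary}
Let $\lambda=0$ and $\nu,\omega,a\to0$, with $\nu^3\lesssim\omega^2$ and $a^5\lesssim(\nu\omega)^4$. If $\cE(0)\to0$, then
\[
(\vr,\vr\vu,E)\to(\tvr,\tvr\tvu,\tilde E)\quad\text{in }L^\infty(0,T;L^1(\Omega)).
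\]
In particular, this holds for $\nu\approx\omega$ and $a\lesssim\nu^{8/5}$.
\end{Corollary}

\begin{Remark}
In the regime $a\approx\nu^2$ of \cite{FKM}, one can use instead the bounds
\[
\nu\int_B\vt^2\lesssim\cE,\qquad
a\int_B\vt^3|\vu|\le a^{1/4}\cE^{3/4}|B|^{1/12}\|\vu\|_6\lesssim\cE+\cE^{2/3}Z .
\]
Theorem \ref{T2} then holds with $\Gamma$ replaced by $1$, without any relation between $\omega$ and $\nu$.
\end{Remark}

\section{Failure of the limit for unrelated rates}\label{S5}

We first fix $\nu>0$ and let $\omega,a\to0$. This order of limits, and the use of transport theory at fixed viscosity, appear in \cite{FLV}. There the adiabatic exponent exceeds $2$, which makes the DiPerna--Lions theory \cite{DL} applicable. Our densities belong only to $L^{5/3}$.

\subsection{Renormalization}

Positivity compensates for the missing integrability, as in Bru\'e, Colombo and De Lellis \cite{BCD}; see also \cite{HPZ}. We prove the version that we need. Let $k_\ell$ be the mollifiers built from a kernel $k=\zeta^3$, where $\zeta\ge0$ is smooth and supported in the unit ball. Then $|\nabla k|\lesssim k^{7/12}$.

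\begin{Lemma}\label{comm}
Let $\vu\in L^2(0,T;H^1)$ and $0\le R\in L^\infty(0,T;L^{5/3})$. Put $R_\ell=k_\ell*R$ and $r_\ell=\Div(R_\ell\vu)-k_\ell*\Div(R\vu)$. Then $1_{\{R_\ell\le M\}}r_\ell\to0$ in $L^1((0,T)\times\Omega)$ as $\ell\to0$, for every $M>0$.
\end{Lemma}

\begin{proof}
We have
\[
r_\ell(x)=R_\ell\Div\vu+\int\nabla k_\ell(x-y)\cdot\big(\vu(x)-\vu(y)\big)R(y)\dd y .
\]
By H\"older's inequality with exponents $12/7$, $4$ and $6$, the integral is bounded by a multiple of
\[
R_\ell^{7/12}\Big(\ell^{-3}\int_{B(x,\ell)}R^{5/3}\dd y\Big)^{1/4}G_\ell(x),\qquad
G_\ell(x)=\frac1\ell\Big(\ell^{-3}\int_{B(x,\ell)}|\vu(x)-\vu(y)|^6\dd y\Big)^{1/6}.
\]
The middle factor is bounded in $L^\infty(0,T;L^4)$. Subtracting the mean of $\vu$ over $B(x,\ell)$ and applying the Poincar\'e--Sobolev inequality, we get $\|G_\ell\|_2\lesssim\|\nabla\vu\|_2$. Thus
\[
\|1_{\{R_\ell\le M\}}r_\ell\|_{L^1}\le C(M,R)\|\nabla\vu\|_{L^2((0,T)\times\Omega)} .
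\]
The commutator is linear in $\vu$. For smooth $\vu$ it tends to zero in $L^1$, by Friedrichs' lemma. The claim follows by density.
\end{proof}

Suppose in addition that $\partial_tR+\Div(R\vu)\ge f\in L^1$. Let $b\in C^1[0,\infty)$ be non--decreasing, with $b'$ compactly supported. For each $x$, the function $t\mapsto R_\ell(t,x)$ is the sum of an absolutely continuous function and a non--decreasing one. The chain rule and Lemma \ref{comm} therefore give
\begin{equation}\label{ren}
\partial_tb(R)+\Div\big(b(R)\vu\big)+\big(Rb'(R)-b(R)\big)\Div\vu\ge b'(R)f .
\end{equation}
If $R$ satisfies the equation rather than the inequality, then \eqref{ren} is an equation, with initial value $b(R(0))$.

\subsection{A cage of vacuum}

Let $1/\delta\ge3$ be an integer, and set
\[
G=\Big\{x\in\Omega:\min_i\operatorname{dist}(x_i,\delta\mathbb Z)<\delta^2\Big\}.
\]
This set is open and connected, and $|G|\le6\delta$. Its complement is a union of disjoint closed cubes, which we call \emph{cells}. Fix $\psi\in C_c^\infty(G)$ with $\int\psi=1$. We claim that
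\begin{equation}\label{trace}
\int_{\partial G}|\vv|\le C(G,\psi)\int_G|\bD\vv|\dd x
\qquad\text{for all }\vv\in H^1(\Omega;\mathbb R^3)\text{ with }\io\psi\vv\dd x=0 .
\end{equation}

We use the following known fact. For each cube $Q\subset\mathbb R^3$ and each $\vv\in H^1(Q;\mathbb R^3)$, there is a polynomial field $\pi$ of degree at most two such that
\[
\|\vv-\pi\|_{L^1(Q)}+\|\vv-\pi\|_{L^1(\partial Q)}\le C(Q)\|\bD\vv\|_{L^1(Q)} .
\]
The interior bound is the Poincar\'e inequality for $\bD$, see \cite{R} and \cite[Section 3]{BDG}. The boundary bound follows from it by the trace inequality \cite[Theorem 1.1]{BDG}, since $\bD$ is $\mathbb C$--elliptic in three dimensions.

To deduce \eqref{trace}, lift $G$ to $\mathbb R^3$. Cover two periods in each direction by finitely many overlapping cubes of side $2\delta^2$ contained in the lifted set, whose faces cover the corresponding part of $\partial G$. Put $N=\int_G|\bD\vv|$. The polynomials belonging to overlapping cubes differ by $O(N)$. By connectedness, a single $\pi$ serves for all cubes. Since $\vv$ is periodic, $\pi(\cdot+\mathbf e_i)-\pi=O(N)$ for $i=1,2,3$. Periodic polynomials are constant, so $\pi$ differs from a constant by $O(N)$. The normalization shows that this constant is $O(N)$, which proves \eqref{trace}.

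\subsection{The limit at fixed viscosity}

In this subsection $\tvr,\tvt$ are smooth positive functions of $x$ that are \emph{constant on each cell}. Different cells may carry different pressures. The function $\cH$ is taken relative to $(\tvr,\tvt)$, and constants may depend on $\nu$, $G$, $\tvr$ and $\tvt$.

\begin{Proposition}\label{frozen}
Fix $\nu>0$ and $\lambda=0$, and let $0<\omega_n\le a_n\to0$. Let $(\vr_n,\vt_n,\vu_n)$ be weak solutions with initial data $(\vr_{0,n},\tvt,0)$, where
\[
0\le\vr_{0,n}\le\tvr,\qquad\vr_{0,n}\to\vr_0:=\tvr\,1_{\Omega\setminus G}\ \text{ in }L^1(\Omega).
\]
Then $\vu_n\to0$ weakly in $L^2(0,T;H^1)$. Moreover, $\vr_n\vu_n$ and $S_{a,n}\vu_n$ tend to zero weakly in $L^2(0,T;L^{12/11})$.
\end{Proposition}

\begin{proof}
\emph{Step 1: the limit system.} The bounds \eqref{b1} and \eqref{b2} still hold. Along a subsequence, $\vu_n\to\vu$ weakly in $L^2(0,T;H^1)$. By \eqref{flux},
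\begin{equation}\label{heat0}
\Big\|\omega_n\frac{\kappa(\vt_n)}{\vt_n}\nabla\vt_n\Big\|_{L^1((0,T)\times\Omega)}\lesssim\big(\omega_na_n^{-3/4}\big)^{1/2}\to0 .
\end{equation}
The functions $S_{a,n}$ are bounded in $L^\infty(0,T;L^{4/3})$. For each smooth $\phi\ge0$, \eqref{ent} shows that $t\mapsto\io S_{a,n}\phi$ has uniformly bounded variation. By Helly's theorem we may assume that $S_{a,n}(t)\to S(t)$ weakly in $L^{4/3}$ for a.a.\ $t$. The embedding $L^{4/3}\subset H^{-1}$ is compact, so $S_{a,n}\to S$ in $L^2(0,T;H^{-1})$. Hence $S_{a,n}\vu_n\to S\vu$ weakly in $L^2(0,T;L^{12/11})$. The same argument applies to $\vr_n$ and its limit $\vr$.

Weak lower semicontinuity of convex functionals now gives, for some $c>0$,
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\qquad\partial_tS+\Div(S\vu)\ge c|\bD\vu|^2,\label{l1}\\
\io\Big[\tfrac12\vr|\vu|^2+I(\vr,S)\Big](\tau)\dd x\le\io I(\vr_0,S_0)\dd x\quad\text{for a.a.\ }\tau .\label{l2}
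\end{gather}
The initial values are $\vr_0$ and $S_0=\vr_0\tilde s$. By \eqref{l2}, $\vr,S\in L^\infty(0,T;L^{5/3})$, and $S=0$ a.e.\ on $\{\vr=0\}$. It remains to prove that $\vu=0$.

\emph{Step 2: vacuum does not deform.} Choose a non--decreasing $C^1$ function $b_1$ with $b_1(0)=0$, $b_1'(0)=1$ and $b_1=1$ on $[2,\infty)$. Put $b_M(R)=b_1(MR)$. Both $b_M$ and $Rb_M'$ are bounded uniformly in $M$. Apply \eqref{ren} with $R=\vr+S$, $f=c|\bD\vu|^2$ and $b=b_M$, and integrate. This gives
\[
M\iint_{\{\vr=0\}}|\bD\vu|^2\dd x\dd t\lesssim1 .
\]
Letting $M\to\infty$, we obtain
\begin{equation}\label{rigid}
\bD\vu=0\quad\text{a.e.\ on }\{\vr=0\}.
\end{equation}
Next apply \eqref{ren}, as an equation, with $R=\vr$, $f=0$ and $b=b_M$. As $M\to\infty$, we have $b_M(\vr)\to\chi:=1_{\{\vr>0\}}$ and $\vr b_M'(\vr)\to0$ boundedly. Hence
\begin{equation}\label{chi}
\partial_t\chi+\Div(\chi\vu)=\chi\Div\vu,\qquad\chi(0)=1_{\Omega\setminus G}.
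\end{equation}

\emph{Step 3: the volume of gas in the cage.} Let $X$ solve the ordinary differential equation
\[
X'(t)=\io\psi(x)\,\vu\big(t,x+X(t)\big)\dd x,\qquad X(0)=0 .
\]
Then $X'\in L^2(0,T)$. For the rest of the proof, we evaluate $\vr$, $S$, $\chi$ and $\vu$ at $(t,x+X(t))$. Relations \eqref{l1} and \eqref{chi} then hold with the transport velocity $\vv=\vu-X'$, and $\io\psi\vv=0$.

Let $z(t)=\int_G\chi\dd x$, so that $z(0)=0$. Test \eqref{chi} with $\min\{1,\operatorname{dist}(x,\Omega\setminus G)/\ell\}$ and let $\ell\to0$. Using $0\le\chi\le1$, and then \eqref{trace} and \eqref{rigid}, we find
\begin{equation}\label{z}
\begin{aligned}
z(\tau)&\lesssim\int_0^\tau\Big[\int_{\partial G}|\vv|+\int_G\chi|\Div\vu|\dd x\Big]\dd t\\
&\lesssim\int_0^\tau\!\!\int_G\chi|\nabla\vu|\dd x\dd t\le\int_0^\tau z^{1/2}\|\nabla\vu\|_2\dd t .
\end{aligned}
\end{equation}

\emph{Step 4: the energy released.} Test the two relations in \eqref{l1} with $\tilde g$ and $\tvt$, respectively, and combine them with \eqref{l2}. The gradients of $\tilde g$ and $\tvt$ vanish on the cells. Initially, $\cH=0$ on the cells and $\cH=\tilde p$ on $G$. With Korn's inequality we obtain
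\[
\io\Big[\tfrac12\vr|\vu|^2+\cH\Big](\tau)\dd x+c_1\int_0^\tau\|\nabla\vu\|_2^2\dd t
\le\int_G\tilde p\dd x+C\int_0^\tau\!\!\int_G(\vr+S)\big(|\vu|+|X'|\big)\dd x\dd t
\]
for some $c_1>0$. Put
\[
y=\io\tfrac12\vr|\vu|^2\dd x+\int_G\chi\cH\dd x .
\]
Since $\cH\ge0$ everywhere and $\cH=\tilde p$ in vacuum, the first integral on the left is at least $y+\int_G\tilde p-z\max\tilde p$. By \eqref{coer2},
\[
\int_G(\vr+S)\dd x+\int_G(\vr+S)|\vu|\dd x
\lesssim\io\vr|\vu|^2\dd x+\int_{G\cap\{\vr>0\}}\frac{(\vr+S)^2}{\vr}\dd x\lesssim y+z .
\]
Consequently,
\[
y(\tau)+c_1\int_0^\tau\|\nabla\vu\|_2^2\dd t\le z(\tau)\max\tilde p+C\int_0^\tau(1+|X'|)(y+z)\dd t .
\]
Add \eqref{z} multiplied by $1+\max\tilde p$, and apply Young's inequality. The result is
\[
(y+z)(\tau)+\frac{c_1}2\int_0^\tau\|\nabla\vu\|_2^2\dd t\le C\int_0^\tau(1+|X'|)(y+z)\dd t .
\]
Gronwall's lemma gives $y=z=0$ and $\nabla\vu=0$. Since $\vr|\vu|^2=0$ and the mass is positive, $\vu=0$. The limit does not depend on the subsequence, and the proof is complete.
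\end{proof}

\subsection{The counterexample}

Let $\hat\vr,\hat\vt$ be arbitrary smooth positive functions on $\Omega$, and let $\cE$ now be taken relative to the time--independent state $(\hat\vr,\hat\vt,0)$. Given $\delta$, choose smooth $\tvr,\tvt$ that are constant on each cell and uniformly $O(\delta)$--close to $\hat\vr,\hat\vt$. To do so, interpolate near each cell between the given function and its value at the centre of the cell. This does not enlarge the ranges of the functions.

Consider a sequence as in Proposition \ref{frozen}. Test the equation of continuity with $\hat g=g(\hat\vr,\hat\vt)$, and \eqref{ent} with $\hat\vt$. Using \eqref{en}, \eqref{heat0} and $a_n\|\vt_n^3\|_1\lesssim a_n^{1/4}$, we get
\[
\cE_n(\tau)\le\cE_n(0)+o(1)-\int_0^\tau\!\!\io\big(\vr_n\vu_n\cdot\nabla\hat g+S_{a,n}\vu_n\cdot\nabla\hat\vt\big)\dd x\dd t .
\]
By the proposition, the inner integral tends to zero weakly in $L^2(0,T)$. Hence the last term tends to zero uniformly in $\tau$. Moreover, $\lim\cE_n(0)\le C_*\delta$, where $C_*>0$ depends only on $\hat\vr$ and $\hat\vt$.

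Arguing by contradiction, we conclude that there is $\ep_0(\nu,\delta)>0$ with the following property. If
\[
0<\omega\le a\le\ep_0,\qquad0\le\vr(0)\le\tvr,\qquad\|\vr(0)-\tvr1_{\Omega\setminus G}\|_1\le\ep_0,
\]
then every weak solution with initial data $(\vr(0),\tvt,0)$ satisfies $\esssup\cE\le2C_*\delta$.

Now let $\nu_n\to0$ and $\delta_n\to0$. Choose smooth positive initial densities that satisfy these conditions and converge to $\hat\vr$ in $L^1$. This proves the first part of our last theorem.

\begin{Theorem}\label{T3}
Let $\hat\vr,\hat\vt\in C^\infty(\Omega)$ be positive, let $T>0$, and let $\nu_n\to0$ be any positive sequence. There are positive numbers $\ep_n\to0$ and smooth initial data $(\vr_{0,n},\vt_{0,n},0)$ with
\[
0<\vr_{0,n}\le\max\hat\vr,\qquad\vr_{0,n}\to\hat\vr\ \text{ in }L^1(\Omega),\qquad\vt_{0,n}\to\hat\vt\ \text{ uniformly},
\]
for which the following holds. If $\lambda=0$ and $0<\omega_n\le a_n\le\ep_n$, then every sequence of weak solutions of \eqref{nsf} with these data satisfies
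\[
(\vr_n,\vr_n\vu_n,E_n)\to\big(\hat\vr,\,0,\,\hat\vr e(\hat\vr,\hat\vt)\big)\quad\text{in }L^\infty(0,T;L^1(\Omega)).
\]
If $p(\hat\vr,\hat\vt)$ is not constant, this limit is not a DMV solution of the Euler system, with or without a vacuum heat flux.
\end{Theorem}

For the last assertion, note that the Young measure of the sequence is a Dirac mass independent of time, and it equals $Y_0$. Then \eqref{mv3} gives $\cD=0$, and \eqref{mv2} reduces to $\nabla p(\hat\vr,\hat\vt)=0$.

\begin{Remark}
The data $(\hat\vr,\hat\vt,0)$ generate a smooth Euler flow for a short time, and the relative energy of our data tends to zero. Thus convergence to smooth solutions also fails for unrelated rates. With $\omega_n=a_n\le\min\{\ep_n,\nu_n^5\}$, all hypotheses of Theorem \ref{T1}(b) hold except $\nu^3/L^2\to0$, so this condition cannot simply be dropped. The proof gives no explicit value of $\ep_n$, and it uses initial densities that approach zero on a set of small measure.
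\end{Remark}

\end{document}
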